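\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}{Assumption}
\newtheorem*{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\W}{\mathbb W}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\X}{\mathcal X}
\newcommand{\SG}{\mathsf{SG}}
\newcommand{\SGf}{\mathsf{SG}_{\mathrm{fin}}}
\newcommand{\Law}{\operatorname{Law}}
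\newcommand{\OptStop}{\textup{(\textsc{OptStop})}}

\begin{document}

\title[A Short Proof of the Monotonicity Principle]{A Short Proof of the Monotonicity Principle for Distribution-Constrained Optimal Stopping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beiglb\"ock, Eder, Elgert and Schmock showed that a stopping time of Brownian motion which is optimal among those with a prescribed law is supported by a set without Stop-Go pairs. We give a short, self-contained proof, for Borel costs and an arbitrary initial law. Its probabilistic content is Doob's maximal inequality and the exchange of two stopping times between paths driven by the same noise. It needs no section theorem, no duality theory for stopping problems and no conditional randomized stopping times. We also show that a finiteness clause in the original definition of Stop-Go pairs requires a small correction, which is immaterial when all competitors have finite cost.

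\medskip\noindent\textbf{MSC (2020)}\enspace Primary 60G40; Secondary 49Q22, 60G44
\end{abstract}

\maketitle

\section{Appetizer}\label{sec:appetizer}

We begin with a sample of what the Monotonicity Principle of \cite{BEES} delivers. Let $B$ be a Brownian motion started in $0$, on a filtered space that also carries an independent uniform random variable known at time $0$. Let $\mu$ be a probability on $\R_+$ with finite mean, and let $A:\R_+\to\R$ be bounded and strictly increasing.

\begin{corollary}[cf.\ {\cite[Corollary 1.1]{BEES}}]\label{cor:barrier}
Suppose that $\tau$ maximizes $\E[A(\tau)B_\tau]$ among the stopping times with law $\mu$. Then there is a function $\beta:\R_+\to[-\infty,\infty]$ such that almost surely
\[
B_t\ge\beta(t)\ \text{ for all }t<\tau,\qquad B_\tau\le\beta(\tau).
\]
\end{corollary}

The reason is an exchange argument. Suppose that one path is stopped at time $t$, while a lower one goes on until time $\sigma$. Give both paths the same increments after $t$ and let them trade stopping times. The law of the stopping time is unchanged, and the reward increases.

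A single pair of paths has probability zero, so two things must be shown. First, if the pairs that profit from an exchange carry a suitable measure, then we can exchange along that measure and contradict optimality. Second, if they carry no such measure, then they disappear when a null set of paths is removed. The purpose of this note is to do both briefly. The theorem is stated in Section~\ref{sec:results}, and Corollary~\ref{cor:barrier} is deduced in Section~\ref{sec:digesting}. Sections~\ref{sec:measures} and~\ref{sec:geometry} contain the whole proof.

\section{Background - Monotonicity Principles and Kellerer's Lemma}

The two-step plan above comes from optimal transport. There the second step is a lemma of Kellerer \cite{Ke84}: a Borel subset of a product which is null for every coupling is covered by two null strips. A proof by Choquet's theorem can be found in \cite[Appendix]{BLS}, and \cite{BGMS} uses the lemma to obtain cyclical monotonicity for Borel costs. Beiglb\"ock, Cox and Huesmann \cite{BCH} introduced Stop-Go pairs and carried out the plan for the Skorokhod embedding problem. Their second step is a filtered form of Kellerer's lemma \cite[Proposition 5.9]{BCH}, obtained from a duality theorem, Choquet's theorem and the general theory of processes.

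The proof in \cite{BEES} adapts the first step to a constraint on the law of $\tau$. It quotes the filtered Kellerer lemma from \cite{BCH}, together with results on conditional randomized stopping times. We know of no other proof for Borel costs. For the Skorokhod problem, Guo, Tan and Touzi \cite{GTT} give an alternative argument, which assumes that there is no duality gap and uses an extension of the optional section theorem. Beiglb\"ock, Nutz and Stebegg \cite{BNS} derive a different support principle from dual attainment. Distribution-constrained stopping has also been studied by dynamic programming \cite{BM,Ka} and, for particular costs, by direct verification \cite{DH,DZ}.

We keep the plan of \cite{BCH,BEES}, the idea of transplanting the future of one path to another, and the use of martingales as dual variables. The capacity argument below is the one behind Kellerer's lemma, and constructing measures by the Hahn--Banach theorem goes back to Strassen \cite{St}. Our contribution is an arrangement of these ideas in which the auxiliary theory is no longer needed. The differences are listed at the start of Section~\ref{sec:geometry}.

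\section{Statement of the Main Result}\label{sec:results}

Let $C=C(\R_+)$ carry the topology of locally uniform convergence and the raw canonical filtration $(\F^0_s)_{s\ge0}$, and put $Y=C\times\R_+$. We fix a probability $\mu$ on $\R_+$ and a filtered probability space $(\Omega,\G,(\G_s)_{s\geq0},\P)$. The setting is that of \cite{BEES}.

\begin{assumption}\label{ass}\mbox{}
\begin{enumerate}
\item The cost $c:Y\to\R$ is Borel and adapted, that is, $c(\cdot,t)$ is $\F^0_t$-measurable for each $t$.
\item $B$ is a $(\G_s)$-Brownian motion with continuous paths and initial law $\lambda$.
\item There is a $\G_0$-measurable $U$, uniform on $[0,1]$ and independent of $B$.
\item $\E[c^-(B,\rho)]<\infty$ for every stopping time $\rho\sim\mu$, and $\E[c(B,\rho)]<\infty$ for at least one of them.
\item $\int t^{p_0}\,d\mu(t)<\infty$ for some fixed $p_0\ge0$.
\end{enumerate}
\end{assumption}

\begin{problem}[\textsc{OptStop}]
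Minimize $\E[c(B,\tau)]$ over the $(\G_s)$-stopping times $\tau$ with law $\mu$.
\end{problem}

Existence of a minimizer for lower semicontinuous costs is a separate compactness argument \cite[Theorem 3.1]{BEES}, which we neither use nor revisit.

On $C([t,\infty))$, let $(\F^t_s)_{s\ge t}$ be the raw canonical filtration and let $\W^t$ be the law of Brownian motion started in $0$ at time $t$. We write $\W=\W^0$, and $\W_\lambda$ for the law of $B$.

\begin{definition}[Concatenation]
For $\omega\in C$ and a continuous path $\theta$ defined at least on $[t,\infty)$, set
\[
(\omega\odot_t\theta)(s)=\omega(s\wedge t)+\theta(s\vee t)-\theta(t),\qquad s\geq0.
\]
\end{definition}

\begin{definition}[Stop-Go pairs]\label{def:SG}
For a pair $((\omega,t),(\eta,t))\in Y\times Y$ and an $(\F^t_s)_{s\geq t}$-stopping time $\sigma$, consider the inequality
\begin{equation}\label{eq:SG}
c(\omega,t)+\int c(\eta\odot_t\theta,\sigma(\theta))\,d\W^t(\theta)
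<c(\eta,t)+\int c(\omega\odot_t\theta,\sigma(\theta))\,d\W^t(\theta).
\end{equation}
Call $\sigma$ \emph{admissible} for the pair if
\[
\W^t(\sigma=t)<1,\qquad \W^t(\sigma=\infty)=0,\qquad \int\sigma^{p_0}\,d\W^t<\infty,
\]
the right side of \eqref{eq:SG} is finite, and the left side exists in $(-\infty,\infty]$. An admissible $\sigma$ for which \eqref{eq:SG} fails is a \emph{witness}. It is a \emph{finite witness} if the left side is finite too. The set $\SG$ of Stop-Go pairs consists of the pairs without a witness. The set $\SGf\supseteq\SG$ consists of the pairs without a finite witness.
\end{definition}

\begin{definition}[Initial segments]
For $\Gamma\subseteq Y$, let $\Gamma^<$ be the set of all $(\omega,t)$ such that $(\omega,s)\in\Gamma$ for some $s>t$.
\end{definition}

\begin{theorem}[Monotonicity Principle]\label{thm:main}
Let $\tau$ solve \OptStop. There is an adapted Borel set $\Gamma\subseteq Y$ with $\P[(B,\tau)\in\Gamma]=1$ and
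\begin{equation}\label{eq:main}
\SG\cap(\Gamma^<\times\Gamma)=\emptyset.
\end{equation}
If every stopping time with law $\mu$ has finite expected cost, then $\Gamma$ can be chosen so that \eqref{eq:main} holds with $\SGf$ in place of $\SG$.
\end{theorem}

\begin{remark}[The finiteness clause]\label{rem:finite}
The set $\SG$ follows the convention of \cite[Definition 1.4]{BCH}, and the first assertion is what the proof of \cite[Theorem 3.6]{BEES} establishes. The wording of \cite[Definition 3.4]{BEES}, however, asks that both sides of \eqref{eq:SG} be finite, and so describes $\SGf$. Read in this way, the theorem is false under Assumption~\ref{ass} alone: see Example~\ref{ex}. Our second assertion recovers the literal statement under a hypothesis that holds in both corollaries proved in \cite{BEES}.
\end{remark}

\section{Digesting the Appetizer}\label{sec:digesting}

\begin{proof}[Proof of Corollary~\ref{cor:barrier}]
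Take $c(\omega,t)=-A(t)\omega(t)$ and $p_0=1$. Assumption~\ref{ass} holds because $\E[B_\rho^2]=\E[\rho]<\infty$ for $\rho\sim\mu$. For admissible $\sigma$, the left side of \eqref{eq:SG} minus the right side equals
\[
\bigl(\eta(t)-\omega(t)\bigr)\int\bigl(A(t)-A(\sigma)\bigr)\,d\W^t.
\]
The integral is negative, so $\omega(t)<\eta(t)$ implies $((\omega,t),(\eta,t))\in\SG$. With $\Gamma$ from Theorem~\ref{thm:main}, put $\beta(t)=\sup\{\eta(t):(\eta,t)\in\Gamma\}$. If $(\omega,s)\in\Gamma$, then $\omega(s)\le\beta(s)$ by definition, and $\omega(t)\ge\beta(t)$ for $t<s$ by \eqref{eq:main}.
\end{proof}

\section{Stopping Times as Measures}\label{sec:measures}

We need to recognize the laws of pairs $(B,\rho)$, where $\rho$ is a stopping time. Let
\[
X=[0,1]\times C,\qquad \Q=\mathrm{Leb}\otimes\W_\lambda,\qquad \X_s=\mathcal B([0,1])\otimes\F^0_s,
\]
so that $\Q$ is the law of $(U,B)$. Points of $X$ are written $x=(u,\omega)$. For a bounded Borel function $F$ on $X$ define
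\[
F_s(u,\omega)=\int F(u,\omega\odot_s\theta)\,d\W(\theta),
\]
and use the same notation for functions on $C$. By independence of increments, $F_s$ is a version of $\E_\Q[F\mid\X_s]$. If $F$ is continuous, then $(x,s)\mapsto F_s(x)$ is jointly continuous by dominated convergence.

Since Definition~\ref{def:SG} uses raw filtrations, we will remove an augmentation by the following standard fact.
\begin{itemize}
\item[($*$)] Every stopping time of the usual $\Q$-augmentation of $(\X_s)$ is $\Q$-a.s.\ equal to an $(\X_s)$-stopping time.
\end{itemize}
Indeed, the augmentation is a Brownian filtration with an independent initial $\sigma$-algebra. Its martingales are continuous, so its stopping times are predictable \cite[Corollary IV.5.7]{RY}. A predictable time of the usual augmentation is a.s.\ equal to a predictable time of the original filtration \cite[Theorem IV.78]{DM}.

The next lemma is well known (compare \cite[Theorem 3.8 and Lemma 3.11]{BCH}). We include its proof.

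\begin{lemma}\label{lem:rep}
For a probability $\zeta$ on $Y$ with first marginal $\W_\lambda$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\zeta$ is the law of $(B,\rho)$ for some $(\G_s)$-stopping time $\rho$.
\item[(b)] For all $s\ge0$ and all bounded Borel $F:C\to\R$,
\begin{equation}\label{eq:causal}
\int 1_{\{t\le s\}}\bigl(F(\omega)-F_s(\omega)\bigr)\,d\zeta(\omega,t)=0.
\end{equation}
\item[(c)] $\zeta$ is the law of $(\omega,T(u,\omega))$ under $\Q$ for some $(\X_s)$-stopping time $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) implies (b) because $\E[F(B)\mid\G_s]=F_s(B)$, and (c) implies (a) with $\rho=T(U,B)$.

Assume (b). Disintegrate $\zeta$ as $\W_\lambda(d\omega)\zeta_\omega(dt)$ and put $H_s(\omega)=\zeta_\omega([0,s])$. Under $\W_\lambda$, condition \eqref{eq:causal} gives
\[
\E[H_sF]=\E[H_sF_s]=\E\bigl[\E[H_s\mid\F^0_s]\,F\bigr]
\]
for all $F$. Hence $H_s$ is a.s.\ equal to an $\F^0_s$-measurable function. The quantile $T_0(u,\omega)=\inf\{s\geq0:H_s(\omega)\ge u\}$ satisfies $\{T_0\le s\}=\{u\le H_s\}$. So $T_0$ is a stopping time of the augmentation, and $(\omega,T_0)$ has law $\zeta$. Now apply ($*$).
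\end{proof}

\section{Geometry of the Optimizer}\label{sec:geometry}

For readers who know \cite{BCH,BEES}, here is what changes.
\begin{itemize}
\item We keep the randomization $u$ as a coordinate. What remains of a stopping time after time $t$ is then an ordinary stopping time, defined by substitution. This replaces conditional randomized stopping times and their exceptional sets.
\item Exceptional sets are null sets of entire paths, so Choquet's theorem is applied to a capacity that does not involve the filtration. The passage back to the filtration is one use of Doob's inequality.
\item The Hahn--Banach theorem yields exactly the inequalities that the exchange requires. We need neither joinings nor a duality theorem for them.
\item The competitor is obtained by exchanging two coordinates, and its marginals can be read off. This replaces the Gardener's Lemma of \cite{BEES}.
\end{itemize}

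Fix a solution $\tau$ of \OptStop, let $\xi$ be the law of $(B,\tau)$, and let $T$ represent $\xi$ as in Lemma~\ref{lem:rep}(c). Points of $X\times Y$ are written $(x,y)=((u,\omega),(\eta,t))$. If $t<T(x)$, define
\[
\sigma_{x,t}(\theta)=T(u,\omega\odot_t\theta).
\]
This is an $(\F^t_s)_{s\ge t}$-stopping time, because $\theta\mapsto(u,\omega\odot_t\theta)$ is $\F^t_s/\X_s$-measurable for $s\ge t$. Moreover $\sigma_{x,t}>t$ everywhere, because membership in $\{T>t\}\in\X_t$ depends only on $u$ and $\omega|_{[0,t]}$. Only the increments of $\theta$ after $t$ enter, so we may integrate over $\theta$ with $\W$ instead of $\W^t$. The set that we want to remove is
\begin{equation}\label{eq:E}
E=\bigl\{(x,y): t<T(x)\text{ and }\sigma_{x,t}\text{ is not a witness for }((\omega,t),(\eta,t))\bigr\}.
\end{equation}
For the second assertion of Theorem~\ref{thm:main}, read ``finite witness'' in \eqref{eq:E} and in what follows. In both cases $E$ is Borel by Fubini's theorem, since it is described by finitely many integrals of jointly Borel functions.

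\begin{definition}\label{def:dom}
A finite Borel measure $\pi$ on $X\times Y$ is \emph{dominated} if, under $\pi(dx,dy)\,\W(d\theta)$,
\[
\Law(u,\omega\odot_t\theta)\le\Q\qquad\text{and}\qquad\Law(\eta,t)\le\xi.
\]
Here $\Law$ denotes the image measure, whose mass need not be $1$. Equivalently,
\begin{equation}\label{eq:dom}
\int F_t(x)\,d\pi\le\int F\,d\Q,\qquad\int G(y)\,d\pi\le\int G\,d\xi
\end{equation}
for all nonnegative bounded continuous functions $F$ on $X$ and $G$ on $Y$.
\end{definition}

The two steps announced in Section~\ref{sec:appetizer} are the following.

\begin{proposition}[Exchange]\label{prop:swap}
No nonzero dominated measure is concentrated on $E$.
\end{proposition}

\begin{proposition}[Covering]\label{prop:cover}
Let $L\subseteq X\times Y$ be a Borel set on which no nonzero dominated measure is concentrated. Then there are Borel sets $M\subseteq X$ and $N\subseteq Y$ with $\Q(M)=\xi(N)=0$ and
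\begin{equation}\label{eq:cover}
L\subseteq(M\times Y)\cup(X\times N).
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The two propositions give null sets $M,N$ satisfying \eqref{eq:cover} for $L=E$. The Borel set
\[
X_0=\{x\notin M: T(x)<\infty,\ (\omega,T(x))\notin N\}
\]
has full $\Q$-measure. Let $r(\omega,t)=(\omega(\cdot\wedge t),t)$, and define $\phi(x)=r(\omega,T(x))$ on $X_0$. By Lusin's theorem, $\phi$ is continuous on each of countably many compact sets $K_n\subseteq X_0$ whose union has full measure. Put
\[
\Gamma=r^{-1}\Bigl(\bigcup_n\phi(K_n)\Bigr).
\]
This set is Borel and adapted, and $\xi(\Gamma)=1$.

Let $(\omega,t)\in\Gamma^<$ and $(\eta,t)\in\Gamma$. By construction there are $x=(u,\omega')\notin M$ with $T(x)>t$ and $y=(\eta',t)\notin N$ such that $\omega'=\omega$ and $\eta'=\eta$ on $[0,t]$. Since $(x,y)\notin E$, the stopping time $\sigma_{x,t}$ is a witness for $((\omega',t),(\eta',t))$. Definition~\ref{def:SG} involves the two paths only up to time $t$, so $\sigma_{x,t}$ is a witness for $((\omega,t),(\eta,t))$ as well.
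\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:swap}]
Suppose that $\pi\neq0$ is dominated and concentrated on $E$. Under $m=\pi\otimes\W$, continue both paths with the same noise:
\[
\hat\omega=\omega\odot_t\theta,\qquad\hat\eta=\eta\odot_t\theta,\qquad\sigma=\sigma_{x,t}(\theta)=T(u,\hat\omega).
\]
Since $\Law(u,\hat\omega)\le\Q$, we have $\sigma<\infty$ $m$-a.e.\ and $\Law(\hat\omega,\sigma)\le\xi$. By the strong Markov property, $\xi$ is unchanged when the path after the stopping time is replaced by an independent Brownian continuation. So $\Law(\eta,t)\le\xi$ gives $\Law(\hat\eta,t)\le\xi$. Therefore
\[
\xi'=\Bigl(\xi-\tfrac12\Law(\hat\omega,\sigma)-\tfrac12\Law(\hat\eta,t)\Bigr)+\tfrac12\Law(\hat\omega,t)+\tfrac12\Law(\hat\eta,\sigma)
\]
is a sum of three nonnegative measures. We have only exchanged $\sigma$ and $t$, so $\xi'$ has the same marginals as $\xi$, namely $\W_\lambda$ and $\mu$.

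Each of the four image measures satisfies \eqref{eq:causal}. To see this, fix $(x,y)\in E$, and let $\psi\in\{\hat\omega,\hat\eta\}$ and $\rho\in\{t,\sigma\}$. For $s<t$ the event $\{\rho\le s\}$ is empty. For $s\ge t$ it is determined by $\theta|_{[0,s]}$, and $F_s(\psi)$ is the conditional expectation of $F(\psi)$ given $\theta|_{[0,s]}$. In both cases
\[
\int1_{\{\rho\le s\}}\bigl(F(\psi)-F_s(\psi)\bigr)\,d\W=0,
\]
and we integrate this against $\pi$. By linearity $\xi'$ satisfies \eqref{eq:causal}. So by Lemma~\ref{lem:rep} it is the law of $(B,\tau')$ for a stopping time $\tau'\sim\mu$.

We now compare costs. By optimality and Assumption~\ref{ass}, the functions $c$ and $t^{p_0}$ are $\xi$-integrable. Hence $c(\hat\omega,\sigma)$, $c(\hat\eta,t)$ and $\sigma^{p_0}$ are $m$-integrable. By Assumption~\ref{ass}(4), $c^-$ is $\xi'$-integrable, so $c^-(\hat\omega,t)$ and $c^-(\hat\eta,\sigma)$ are $m$-integrable. Under the hypothesis of the second assertion, the same reasoning makes $c(\hat\eta,\sigma)$ itself $m$-integrable.

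By Fubini's theorem, $\sigma_{x,t}$ is therefore admissible for $\pi$-a.e.\ $(x,y)$, and in the second case the left side of \eqref{eq:SG} is finite. As $(x,y)\in E$, the inequality \eqref{eq:SG} must hold for $\sigma_{x,t}$. Since $c(\hat\omega,t)=c(\omega,t)$ and $c(\hat\eta,t)=c(\eta,t)$, this says that
\[
\int\Delta\,d\W<0\quad\pi\text{-a.e.},\qquad\text{where }\Delta=c(\hat\omega,t)+c(\hat\eta,\sigma)-c(\hat\eta,t)-c(\hat\omega,\sigma).
\]
The negative part of $\Delta$ is $m$-integrable, so Fubini's theorem gives
\[
\int c\,d\xi'-\int c\,d\xi=\frac12\int\Delta\,dm<0.
\]
This contradicts the optimality of $\tau$.
\end{proof}

For the covering proposition we use Choquet's theorem in the following form \cite[Theorem 30.13]{Kec}. Let $\gamma$ be a finite, nonnegative, monotone function on all subsets of a Polish space. Assume that
\begin{enumerate}
\item[(i)] $L_n\uparrow L$ implies $\gamma(L_n)\to\gamma(L)$;
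\item[(ii)] every compact $K$ with $\gamma(K)<a$ has an open neighbourhood $O$ with $\gamma(O)<a$.
\end{enumerate}
Then $\gamma(L)=\sup\{\gamma(K):K\subseteq L\text{ compact}\}$ for every Borel set $L$.

\begin{proof}[Proof of Proposition~\ref{prop:cover}]
Call a pair of Borel sets $(M,N)$ satisfying \eqref{eq:cover} a \emph{cover} of $L$, of \emph{size} $\Q(M)+\xi(N)$. For any subset $L$ of $X\times Y$, let $\gamma(L)$ be the infimum of the sizes of its covers.

\smallskip\noindent\emph{Step 1: $\gamma$ satisfies the hypotheses of Choquet's theorem.}
It is monotone and at most $1$, and (ii) follows from the outer regularity of $\Q$ and $\xi$. For (i), choose covers $(M_n,N_n)$ of $L_n$ of size at most $\gamma(L_n)+1/n$. The sequence $(1_{M_n},1_{N_n})$ is bounded in $L^2(\Q)\times L^2(\xi)$. By weak compactness and Mazur's lemma, there are convex combinations $(f_n,g_n)$ of its terms of index at least $n$ which converge almost everywhere. Put $f=\limsup f_n$ and $g=\limsup g_n$. Then $f(x)+g(y)\ge1$ at every point of $L$, and
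\[
\int f\,d\Q+\int g\,d\xi\le\lim_n\gamma(L_n).
\]
For each $a\in(0,1)$ the pair $(\{f\ge a\},\{g\ge1-a\})$ covers $L$. Integrating its size over $a$ gives $\gamma(L)\le\lim_n\gamma(L_n)$, which proves (i).

\smallskip\noindent\emph{Step 2: a compact set $K$ with $\gamma(K)>0$ carries a nonzero dominated measure.}
For $h\in C(K)$ let
\[
\Phi(h)=\inf\Bigl\{\int F\,d\Q+\int G\,d\xi\ :\ F_t(x)+G(y)\ge h(x,y)\text{ on }K\Bigr\},
\]
where $F$ and $G$ range over the nonnegative bounded continuous functions on $X$ and $Y$, and $t$ is the time component of $y$. The functional $\Phi$ is finite, nonnegative and sublinear, and $\Phi(h)=0$ if $h\le0$.

If $F_t(x)+G(y)\ge1$ on $K$, then the sets $\{\sup_sF_s\ge\frac12\}$ and $\{G\ge\frac12\}$ form a cover of $K$. Doob's maximal inequality for the continuous martingale $(F_s)$ and Markov's inequality yield
\[
\gamma(K)\le2\int F\,d\Q+2\int G\,d\xi.
\]
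Thus $\Phi(1)\ge\gamma(K)/2>0$.

By the Hahn--Banach theorem there is a linear functional $\pi\le\Phi$ on $C(K)$ with $\pi(1)=\Phi(1)$. It is positive, since $h\le0$ implies $\pi(h)\le0$. By the Riesz representation theorem it is a nonzero finite measure on $K$. Applying $\pi\le\Phi$ to the continuous functions $(x,y)\mapsto F_t(x)$ and $(x,y)\mapsto G(y)$ gives \eqref{eq:dom}.

\smallskip\noindent\emph{Step 3: conclusion.}
Let $L$ be as in the proposition. By Step 2 every compact subset $K$ of $L$ has $\gamma(K)=0$, so $\gamma(L)=0$ by Choquet's theorem. Choose covers $(M_n,N_n)$ of $L$ of size at most $2^{-n}$. Then $(\limsup M_n,\limsup N_n)$ is a cover of $L$, and it has size $0$ by the Borel--Cantelli lemma.
\end{proof}

\section{Variations on the Theme}

The dimension of the state space played no role, so Theorem~\ref{thm:main} holds for Brownian motion in $\R^d$. The proof also covers the secondary optimization used in \cite[Section 7]{BEES}.

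\begin{remark}[Lexicographic costs]
Let $c$ take values in $\R^n$, ordered lexicographically, and assume $\E|c(B,\rho)|<\infty$ for all stopping times $\rho\sim\mu$. Interpret \OptStop\ and \eqref{eq:SG} in this order, with both sides of \eqref{eq:SG} finite. Then Theorem~\ref{thm:main} holds for $\SGf$, with the same proof. We used only that the order is total, Borel and translation invariant, and that an integrable function which is negative a.e.\ has negative integral against a nonzero measure. For the last property, consider the first coordinate that does not vanish a.e.
\end{remark}

We end with the example promised in Remark~\ref{rem:finite}. In it, letting certain paths go on always has infinite expected cost. They are rightly stopped, but no finite witness can record this.

\begin{example}\label{ex}
Let $\lambda=\delta_0$ and $\mu=\frac12(\delta_1+\delta_2)$. For $n\ge1$ put
\[
s_n=1+\tfrac1n,\qquad D_n=\{\omega:|\omega(s_n)-\omega(1)|>1\},\qquad q_n=\W(D_n)>0.
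\]
Set $c(\omega,s)=0$ if $s\le1$ or $\omega(1)\ge0$, and otherwise
\[
c(\omega,s)=\sum_{n\ge1}q_n^{-1}\,1_{\{s<s_n\text{ or }\omega\in D_n\}}.
\]
The sum is finite, because $s>1$ and a continuous path lies in only finitely many $D_n$. The cost is Borel and nonnegative. It is adapted, because $D_n$ matters only when $s\ge s_n$. The stopping time $\tau$ which equals $1$ on $\{B_1<0\}$ and $2$ elsewhere has law $\mu$ and cost $0$. So Assumption~\ref{ass} holds and $\tau$ is optimal.

Let $\eta(1)<0$, and let $\sigma$ be an a.s.\ finite $(\F^1_s)$-stopping time with $\W^1(\sigma=1)<1$. Since $\F^1_1$ is $\W^1$-trivial, $\sigma>1$ a.s. Hence
\[
\int c(\eta\odot_1\theta,\sigma(\theta))\,d\W^1(\theta)\ge\sum_{n\ge1}q_n^{-1}\,\W^1(\eta\odot_1\theta\in D_n)=\sum_{n\geq1}1=\infty.
\]
Thus $((\omega,1),(\eta,1))\in\SGf$ for every $\omega$. Any $\Gamma$ with $\P[(B,\tau)\in\Gamma]=1$ contains a point $(\omega,2)$ and a point $(\eta,1)$ with $\eta(1)<0$. Therefore $\SGf\cap(\Gamma^<\times\Gamma)\neq\emptyset$.

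In the proof in \cite{BEES}, the step affected is Lemma 6.7. It is quoted from \cite{BCH}, where the convention is that of $\SG$.
\end{example}

\end{document}
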